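\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ph{\varphi}
\newcommand\BA{\mathbb A}
\newcommand\BF{\mathbb F}
\newcommand\BP{\mathbb P}
\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CN{\mathcal N}
\newcommand\CO{\mathcal O}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sl{Sl}
\DeclareMathOperator\Sw{Sw}
\DeclareMathOperator\sw{sw}
\newcommand\term[1]{\emph{#1}}

\theoremstyle{plain} \swapnumbers
\newtheorem{pr}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lm}[subsection]{Lemma}
\newtheorem{quest}[subsection]{Question}
\newtheorem{cor}{Corollary}[subsection]
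\theoremstyle{definition}
\newtheorem{rk}[cor]{Remark}

\begin{document}

\title{Nearby cycles in characteristic $p$: unboundedness of nearby slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The wild ramification of an \'etale sheaf $\CF$ on a variety of dimension
greater than one can be measured in several ways. One of them is to choose a
function $f$, to form the nearby cycles of $\CF$ along $f$, and to read off
the slopes of the resulting Galois representations. These numbers are the
\term{nearby slopes} of $\CF$. For a holonomic $\mathcal D$-module in
characteristic zero the corresponding numbers are bounded independently of $f$
\cite{T1}. In characteristic $p$ even the constant sheaf has arbitrarily large
nearby slopes, because the function itself can be wild. Teyssier \cite{T2}
conjectured that this is the only source of unboundedness, and he proved it
for smooth curves.

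To state the conjecture, let $\Sl_f(\CF)$ be the set of nearby slopes of $\CF$
along $f$, and let $\La$ be the constant sheaf. The assertion is that the
numbers
\[
\frac r{1+\max\Sl_f(\La)},\qquad r\in\Sl_f(\CF),
\]
have an upper bound which does not depend on $f$. In higher dimension, bounds
for nearby slopes are known for semistable morphisms, through the work of
Leal \cite{Le}, Hu and Teyssier \cite{HT}, and Hu \cite{Hu2}. We know of no
earlier result which decides the conjecture for arbitrary $f$.

In this paper we determine all the sheaves on smooth varieties for which the
conjecture holds. Our assumptions are the following:

$\bullet$ $k$ is an algebraically closed field of characteristic $p>0$;

$\bullet$ $X$ is a smooth connected variety over $k$ of dimension $d\ge2$;

$\bullet$ $\ell\ne p$ is a prime, and $\La$ is either $\Ql$ or a finite field
of characteristic $\ell$ containing the $p$th roots of unity.

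In section \ref{quest} we state two forms of the question. In the first one
all functions are allowed. In the second one the sheaf is lisse outside a
normal crossing divisor $D$, and $f$ has to vanish on $D$. Thus the sheaf has
no singularities on the nearby fibres, which removes the one evident
obstruction to boundedness.

The main result (Theorem \ref{main}) is that the second form holds if and only
if the sheaf is tame. For \emph{every} wildly ramified sheaf we construct
functions along which its nearby slopes tend to infinity, while the Galois
group acts trivially on the stalks of the nearby cycles of $\La$. The simplest
instance is the Artin--Schreier sheaf of $y/t$ on the $(t,y)$-plane, together
with the polynomials
\[
f=t^q-t^{q+(q-1)M}+t^{q+qM-1}y,
\]
where $q\ge3$ is a fixed power of $p$ and $M\equiv-1\pmod p$ is large. The
constant sheaf has no vanishing cycles along $f$, and the Artin--Schreier
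sheaf has the nearby slope $M$.

The functions in question are very small perturbations of a $q$th power $g^q$.
The perturbation is chosen so that the Milnor fibre of $f$ is a prescribed
Artin--Schreier covering of the Milnor fibre of $g$, and a ramification
subgroup of very high index acts on it by deck transformations
(section \ref{constr}). It remains to find a covering which is invisible to
the cohomology of $\La$ but not to that of the given sheaf. We do this for
surfaces in section \ref{surf}. The general case is reduced to surfaces in
section \ref{red}, using the fact that the pullback of a covering depends only
on a finite jet of the map.

In section \ref{all} we deduce that the first form of the question has an
affirmative answer exactly for the complexes which are lisse outside a finite
set (Theorem \ref{T2}). We do not treat singular varieties, and we do not know
what happens to the second form if the divisor of $f$ is required to be
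reduced.

\section{Conventions, notation, known results}

\subsection*{Basic notation}

Denote by $k\{s\}$ the henselization of $k[s]$ at the origin, by $K$ its field
of fractions, and by $K^t\subset\bar K$ the maximal tame extension and a
separable closure of $K$. Let $P\subset G_K$ be the wild inertia subgroup of
the Galois group. Slopes of a representation of $G_K$ refer to the upper
numbering, so that the part of slope $0$ is the space of $P$-invariants. Under
restriction to a tame extension of degree $e$ the slopes are multiplied
by~$e$.

Fix a non-trivial character $\BF_p\to\La^*$. For a function $a$, let $\CL(a)$
be the sheaf of rank one associated with this character and the covering
$w^p-w=a$. If $q$ is a power of $p$, the direct image of $\La$ under the
covering $w^q-w=a$ is $\bigoplus_{\la\in\BF_q}\CL(\la a)$.

Let $(A,I)$ be a henselian pair of $k$-algebras. Every element of $I$ has the
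form $w^q-w$ with $w\in I$, and every element of $1+I$ has a unique $n$th root
in $1+I$ for $p\nmid n$. Fractional powers always denote these roots. Two
morphisms $\Spec A\to Y$ are equal if they agree modulo $I$ and become equal
after composition with a separated \'etale morphism $Y\to Y'$.

We shall also use the following criterion. Let $B$ be the henselization of a
$k$-algebra of finite type at a maximal ideal $\mathfrak m$. A local
$k$-endomorphism of $B$ which is bijective on $\mathfrak m/\mathfrak m^2$ is
an automorphism. Indeed, it is surjective, hence bijective, on the completion,
and so it comes from an \'etale morphism.

\subsection*{Nearby cycles}

Let $A$ be a strictly henselian local $k$-algebra and $f$ an element of its
maximal ideal. We regard $A$ as a $k\{s\}$-algebra via $s\mapsto f$ and call
$\Spec(A\otimes_{k\{s\}}\bar K)$ the \term{Milnor fibre} of $(A,f)$.

For a function $f$ on a $k$-scheme $Y$ of finite type and
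$\CF\in D^b_c(Y,\La)$, let $\Psi_f(\CF)$ be the complex of nearby cycles on
$f^{-1}(0)$. It is constructible and depends only on the restriction of $\CF$
to $Y[1/f]$. Its stalk $\Psi_f(\CF)_x$ at a closed point $x$ is the cohomology
of $\CF$ on the Milnor fibre of $(\CO^h_{Y,x},f)$. Replacing $\bar K$ by
$K^t$, one obtains the $P$-invariants of this cohomology. We write
$\chi_f(\CF,x)$ for the Euler characteristic of the stalk. If $\La=\Ql$, this
number is unchanged when $\CF$ is replaced by the reduction of an integral
model.

The functor $\Psi_f$ commutes with smooth pullback, with proper direct image,
and with tensor product by a sheaf lisse on $Y$. The functor $\Psi_f[-1]$ is
exact for the perverse $t$-structures \cite[\S4]{Il}. The action of $P$ splits
$\Psi_f$ into the direct sum of its parts $\Psi_f^{(r)}$ of slope $r\ge0$. Put
\[
\Sl_f(\CF)=\{r\mid\Psi_f^{(r)}(\CF)\ne0\}.
\]
Equivalently, $r\in\Sl_f(\CF)$ if the tame nearby cycles of
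$\CF\otimes f^*\CN$ are non-zero for some sheaf $\CN$ on $\Spec K$ of pure
slope $r$; this is the definition in \cite{T2}.

A \term{local function} on $X$ is a regular function on a Zariski open subset
of~$X$. We call it \term{cohomologically unramified} if $G_K$ acts trivially
on the cohomology of every stalk of $\Psi_f(\La)$. In this case
$\Sl_f(\La)\subset\{0\}$.

\subsection*{Euler characteristics}

Assume that $\La$ is finite. Let $A$ be the henselization of $k[t,y]$ at the
origin, and let $g=t$ or $g=ty$. Each branch $C$ of the curve $g=0$ defines a
valuation $v_C$ on the function field of the Milnor fibre of $(A,g)$. It is
the composite of the valuation along $C$ and the order at the origin of $C$.
Its values lie in $\BQ\times\BZ$ with the lexicographic order, and we
normalize it by
\[
v_C(g)=(1,0),\qquad v_C(\xi)=(0,1),
\]
where $\xi\in\{t,y\}$ is the coordinate on $C$.

Ramification theory for $v_C$ attaches to a lisse sheaf $\CG$ of rank $n$ on
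$\Spec A[1/ty]$ a collection of $n$ \term{breaks}, which are non-negative
elements of $\BQ\times\BQ$; see \cite{KaK} and \cite{Hub}. They have the
following properties.

(a) If $\CG$ is unramified at the generic point of $C$, its breaks are the
pairs $(0,r)$, where $r$ runs over the slopes of $\CG|_C$.

(b) If $-v_C(a)=(\rho,i)$ with $\rho>0$ and $p\nmid i$, the break of $\CL(a)$
is $(\rho,i)$.

(c) If the break $b_0$ of $\CL(a)$ differs from the breaks $b_1,\dots,b_n$ of
$\CG$, the breaks of $\CG\otimes\CL(a)$ are the $\max(b_i,b_0)$,
$1\le i\le n$.

Let $\sw_C(\CG)$ be the sum of the second coordinates of the breaks. We need
two cases of the formula of Deligne and Kato (\cite[Th.~6.7]{KaK}, see also
\cite{Hu1}):
\begin{align}
\chi_{ty}(\CG,0)&=\sw_{t=0}(\CG)+\sw_{y=0}(\CG),\label{node}\\
\chi_t(j_!\CG,0)&=\sw_{t=0}(\CG)\quad\text{if $\CG$ is tame along $y=0$}.
\label{disc}
\end{align}
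Here $j_!$ is the extension by zero.

The following statement is a special case of the theorem of H.~Kato
\cite{KaH}, according to which the wild ramification of a stalk of nearby
cycles is determined by the wild ramification of the sheaf at that point. It
is used only in the first part of Theorem \ref{main}.

\begin{pr}\label{same}
Let $\La$ be finite, $f$ a function on $X$, and $x$ a closed point with
$f(x)=0$. Let $\CG$ be a lisse sheaf of rank $n$ on $X[1/f]$ whose monodromy
group on $\Spec\CO^h_{X,x}[1/f]$ has order prime to $p$. Then, for every
closed subgroup $Q\subset P$,
\[
\sum_i(-1)^i\dim H^i(\Psi_f(\CG)_x)^Q
=n\sum_i(-1)^i\dim H^i(\Psi_f(\La)_x)^Q.
\]
\end{pr}

\section{Two questions}\label{quest}

\begin{quest}\label{q1}
\emph{(boundedness of nearby slopes \cite{T2})}
Let $\CF\in D^b_c(X,\La)$. Is there a constant $c$ such that
\[
r\le c\,(1+\max\Sl_f(\La))
\]
for every local function $f$ and every $r\in\Sl_f(\CF)$?
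\end{quest}

\begin{rk}
There is an evident obstruction: a smooth function can be wild on a
subvariety. This is the point of an example of Beilinson reported in
\cite{T2}. Take the constant sheaf on the line $t=0$ and $f=t+y^p+y^n$, where
$n>p$ and $p\nmid n$. The stalk of nearby cycles at the origin has dimension
$p$ and Swan conductor $n-p$. The following variant excludes all examples of
this kind.
\end{rk}

\begin{quest}\label{q2}
\emph{(boundedness for sheaves lisse on the nearby fibres)}
Let $D\subset X$ be a simple normal crossing divisor, $\CM$ a lisse sheaf on
$X\setminus D$, and $\CF=j_!\CM$. Does the bound of Question \ref{q1} hold
for the local functions which vanish on $D$?
\end{quest}

\section{Jets}

The first lemma says that the pullback of a covering depends only on a finite
jet of the map. Statements of this kind go back to Elkik \cite{El}; for the
ramification jumps along arcs on a surface, see \cite{Zh}. We include a proof.

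\begin{lm}\label{jet}
Let $R$ be a $k$-algebra, $g\in R$, and let $\CG$ be a lisse sheaf with finite
monodromy on $\Spec R[1/g]$. Every sufficiently large integer $c$ has the
following property. Let $(A,I)$ be a henselian pair, and let
$\alpha,\beta:R\to A$ be $k$-homomorphisms such that $\alpha(g)\in I$ is a
non-zero-divisor and $\alpha\equiv\beta\pmod{\alpha(g)^c}$. Then
$\alpha^*\CG\simeq\beta^*\CG$ on $\Spec A[1/\alpha(g)]$.
\end{lm}

\begin{proof}
Let $J\subset R\otimes_kR$ be the ideal of the diagonal, and write $g$ for
$g\otimes1$. Let $S_c$ be the subring of $(R\otimes_kR)[1/g]$ generated by the
image of $R\otimes_kR$ and by $g^{-c}J$. Put $S=\bigcup S_c$, and let $S_c^h$
and $S^h$ be the henselizations along $g$.

The ring $S$ contains the ideal $J[1/g]$, on which multiplication by $g$ is
bijective. By flatness the same holds for $J'=J[1/g]\,S^h$. Hence
$J'\subset gS^h$, and $J'$ maps isomorphically onto an ideal of $S^h[1/g]$.
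Whether a pair is henselian depends only on its ideal, regarded as a ring
without unit \cite{Ga}. So the pair $(S^h[1/g],J')$ is henselian.

The two homomorphisms $R\to S^h[1/g]$ agree modulo $J'$. Therefore the two
pullbacks of a Galois covering which trivializes $\CG$ are isomorphic as
torsors. Such an isomorphism is defined over $S_c^h[1/g]$ for all large $c$.
Finally, the assumptions imply that $\alpha\otimes\beta$ extends to a
homomorphism $S_c^h\to A$.
\end{proof}

The second lemma is a form of the principle of non-stationary phase; compare
the use of dilatations in \cite{AS}.

\begin{lm}\label{osc}
Let $Y$ be an affine scheme of finite type over $k[\ga]$, let $x$ be a closed
point with $\ga(x)=0$, and let $\CG$ be a lisse sheaf with finite monodromy on
$Y[1/\ga]$. Let $T$ be the henselization of $Y\times\BA^1_w$ along the line
$E=\{x\}\times\BA^1$, with the projection $\pi:T\to Y$. Suppose that
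$\pi':T\to Y$ is a morphism over $k[\ga]$ such that

1. $\pi'(E)=x$, and $(\pi',w)$ is bijective on the cotangent space at every
closed point of $E$;

2. $\pi'^*\CG\simeq\pi^*\CG\otimes\CL(\la w)$ on $T[1/\ga]$ for some
$\la\in k^*$.

\noindent Then $\Psi_\ga(\CG)_x=0$.
\end{lm}

\begin{proof}
The morphism $\pi'$ and the isomorphism are defined on an \'etale
neighbourhood of $E$. There $(\pi',w)$ is \'etale along $E$, so both $\pi$ and
$\pi'$ are smooth along $E$. Take nearby cycles and restrict to $E$. We find
that the constant sheaf on $\BA^1$ with the stalk $H^i(\Psi_\ga(\CG)_x)$ is
isomorphic to its tensor product with $\CL(\la w)$. Since $\CL(\la w)$ is
non-trivial, this stalk is zero.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main}
Let $D\subset X$ be a simple normal crossing divisor and $\CM$ a non-zero
lisse sheaf on $X\setminus D$.

1. If $\CM$ is tame along $D$, then $\Sl_f(j_!\CM)=\Sl_f(\La)$ for every local
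function $f$ vanishing on $D$.

2. If $\CM$ is not tame along $D$, then for every $N$ there is a
cohomologically unramified local function $f$, vanishing on $D$, such that
$\Sl_f(j_!\CM)$ contains a number greater than $N$.
\end{thm}

The proof occupies sections \ref{constr}--\ref{proof}. The following
consequence is immediate.

\begin{cor}
The answer to Question \ref{q2} is affirmative if and only if $\CM$ is tame
along $D$.
\end{cor}

\begin{rk}
In the second part we have $\Sl_f(\La)=\{0\}$. So the conjecture cannot be
repaired by replacing $1+\max\Sl_f(\La)$ with another function of the set
$\Sl_f(\La)$.
\end{rk}

\section{Construction of functions}\label{constr}

Let $t,y,z_1,\dots,z_{d-2}$ be the coordinates on $\BA^d$, and let $g=t$ or
$g=ty$. Fix a positive integer $e$ prime to $p$ and a power $q\ge3$ of $p$
with $q\equiv1\pmod e$. Put
\[
Y=\Spec k[t,y,z,\ga]/(\ga^e-g).
\]
A \term{phase} is an element
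\[
a\in\ga^{-1}k[t,y,z,g^{-1}]\subset\CO(Y)[1/\ga].
\]
We say that $a$ is \term{acyclic} if $\Psi_\ga(\CL(\la a))=0$ for all
$\la\in\BF_q^*$.

Given a phase $a$, fix $c\ge1$ with $\ga^ca\in\ga\CO(Y)$. An integer $M$ is
called \term{admissible} if
\[
M>c(q+1),\qquad M\equiv1\pmod e,\qquad M\equiv-e\pmod p.
\]
There are infinitely many admissible integers, and all of them are prime
to~$p$. For such $M$ put
\begin{equation}\label{deff}
\eps=\ga^{qM}a-\ga^{(q-1)M},\qquad f_M=g^q(1+\eps).
\end{equation}
We have $\eps\in\ga^{(q-1)M}\CO(Y)$. The congruences modulo $e$ show that
$\eps$ lies in $k[t,y,z,g^{-1}]$ as well. Hence $\eps$ is a polynomial in
$t,y,z$ divisible by $g$. We regard $f_M$ as a function on the open subset
$1+\eps\ne0$ of $\BA^d$; its zero set is then $g=0$.

\begin{pr}\label{twist}
Let $X\to\BA^d$ be an \'etale morphism, and regard $f_M$ as a local function
on $X$.

1. If $a$ is acyclic, then $f_M$ is cohomologically unramified for every
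admissible~$M$. If moreover $g=t$, then $\Psi_{f_M}(\La)=\La$.

2. Let $\CF\in D^b_c(X,\La)$, and suppose that
$\Psi_\ga(\CF\otimes\CL(a))\ne0$ on $X\times_{\BA^d}Y$. Then
$M/e\in\Sl_{f_M}(\CF)$ for all sufficiently large admissible $M$.
\end{pr}

\begin{proof}
We divide the argument into four steps.

\paragraph{1}
Let $x\in X$ be a closed point with $g(x)=0$. Put $A_0=\CO^h_{X,x}$ and
$A=A_0[\ga]/(\ga^e-g)$. Then $A$ is the henselization of $Y$ at a closed
point. Put
\[
\ph=\ga^q(1+\eps)^{1/e}\in A.
\]
We have $\ph^e=f_M$, and $\ph/\ga=g^{(q-1)/e}(1+\eps)^{1/e}$ is a unit of
$A_0[1/g]$. Therefore $A[1/\ga]$ is obtained from $A_0[1/f_M]$ by adjoining an
$e$th root of $f_M$. It follows that $(A_0,f_M)$ and $(A,\ph)$ have the same
Milnor fibre, and that the slopes of its cohomology with respect to $\ph$ are
$e$ times those with respect to $f_M$.

Since $-M/e=1$ in $k$, we have $(1+\eps)^{-M/e}\equiv1+\eps\pmod{\eps^2}$.
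Moreover $\ga^{-qM}\eps^2\in\ga^{(q-2)M}A$. Hence
\[
\ph^{-M}\equiv\ga^{-qM}-\ga^{-M}+a\pmod{\ga A}.
\]
By Hensel's lemma there is $w_0\in\ga A$ such that
\begin{equation}\label{key}
\ph^{-M}=(\ga^{-M}+w_0)^q-(\ga^{-M}+w_0)+a.
\end{equation}

\paragraph{2}
We prove the second assertion. Choose $x$ and $i$ such that
$H=H^i(\Psi_\ga(\CF\otimes\CL(a))_x)$ is non-zero. The group $P$ acts on $H$
through a finite quotient. So there is a sheaf $\CN_0$ on $\Spec K$ with
finite monodromy such that $(H\otimes\CN_0)^P\ne0$; the regular representation
of a sufficiently large finite quotient of $G_K$ will do. Thus
$\CF\otimes\CL(a)\otimes\ga^*\CN_0$ has non-zero cohomology on the spectrum of
\[
A^t=A[1/\ga][\ga^{1/n}:p\nmid n].
\]

The map $s\mapsto s^q$ is radicial. Hence $\CN_0$ is the pullback under this
map of a sheaf $\CN_1$ with finite monodromy, which does not depend on $M$. We
have $\ph\equiv\ga^q\pmod{\ga^{(q-1)M}}$. By Lemma \ref{jet} for $R=k\{s\}$,
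we get
\[
\ph^*\CN_1\simeq(\ga^q)^*\CN_1\simeq\ga^*\CN_0
\]
for all large $M$. Put $\CN=\CL(s^{-M})\otimes\CN_1$. For large $M$ this sheaf
is of pure slope $M$, and \eqref{key} gives
$\ph^*\CN\simeq\CL(a)\otimes\ga^*\CN_0$.

The element $\ph/\ga^q$ is a principal unit, and $q$ is invertible modulo
every $n$ prime to $p$. So $A^t$ is also obtained from $A[1/\ph]$ by adjoining
all the roots of $\ph$ of order prime to $p$. Consequently, if $H'$ is the
total cohomology of $\CF$ on the Milnor fibre of $(A,\ph)$, then
$(H'\otimes\CN)^P\ne0$. Hence $M$ is a slope of $H'$, and
$M/e\in\Sl_{f_M}(\CF)$.

\paragraph{3}
We turn to the first assertion; the point $x$ is again arbitrary. Put
\[
B=A[v]/(\Phi(v)),\qquad\Phi(v)=v^q-\ga^{c(q-1)}v-\ga^{cq}a.
\]
Since $v^q\in\ga B$, the ring $B$ is local. It is the henselization of a
$k$-algebra of finite type at a maximal ideal. With $w=v/\ga^c$ we have
\[
B[1/\ga]=A[1/\ga][w]/(w^q-w-a).
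\]
Define
\[
\zeta=\ga\bigl(1+\ga^M(w+w_0)\bigr)^{-1/M}=\ga(1+u),\qquad u\in\ga^{M-c}B.
\]
Then $\zeta^{-M}=\ga^{-M}+w_0+w$, and \eqref{key} becomes
$\ph^{-M}=\zeta^{-qM}-\zeta^{-M}$. By the uniqueness of roots of principal
units,
\begin{equation}\label{base}
\ph=\zeta^q\bigl(1-\zeta^{(q-1)M}\bigr)^{-1/M}.
\end{equation}

Formula \eqref{base} defines an extension $k\{\ph\}\subset k\{\zeta\}$ of
degree $q$. The corresponding field extension is generated by $\zeta^{-M}$,
which is a root of $W^q-W-\ph^{-M}$; this polynomial is separable, and it is
irreducible because $p\nmid M$. The substitution $W=\ga^{-M}+w_0+w$ now shows
that
\[
A[1/\ga]\otimes_{k\{\ph\}}k\{\zeta\}=B[1/\ga].
\]
Thus $(A,\ph)$ and $(B,\zeta)$ have the same Milnor fibre.

\paragraph{4}
We construct an automorphism $\theta$ of $B$ with $\theta(\ga)=\zeta$ and
$\theta(y)=y$. The substitution
\[
\ga\mapsto\ga(1+u),\qquad t\mapsto t(1+u)^e,\qquad y\mapsto y,\qquad
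z_i\mapsto z_i
\]
respects the equation $\ga^e=g$. It defines a local homomorphism
$\theta:A\to B$ which is congruent to the inclusion modulo $\ga^{M-c}$. Let
$\Phi^\theta$ be the result of applying $\theta$ to the coefficients of
$\Phi$. Then $\Phi^\theta(v)\in\ga^{M-c}B\subset\ga^{cq+1}B$, and
\[
\Phi^\theta(v+\zeta^c\delta)=\Phi^\theta(v)+\zeta^{cq}(\delta^q-\delta).
\]
By Hensel's lemma the right-hand side vanishes for some $\delta\in\ga B$. So
$\theta$ extends to an endomorphism of $B$ with $\theta(v)=v+\zeta^c\delta$.
This endomorphism is the identity modulo $\ga^2$, hence an automorphism.

We conclude that the Milnor fibre of $(A_0,f_M)$ is isomorphic, as a scheme
over $k[y]$, to that of $(B,\ga)$. The cohomology of $\La$ on the latter is
\[
\bigoplus_{\la\in\BF_q}\Psi_\ga(\CL(\la a))_x=\Psi_\ga(\La)_x=\Psi_g(\La)_x,
\]
since $a$ is acyclic. If $g$ is smooth at $x$, this cohomology is spanned by
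the class $1$ in degree $0$. Otherwise $g=ty$ and $t(x)=y(x)=0$, and it is
spanned by $1$ and by the Kummer class of $y$ in degree $1$. Hence the same
classes span the cohomology of $\Psi_{f_M}(\La)_x$. They are fixed by $G_K$,
which acts on the Milnor fibre by automorphisms over $k[y]$.
\end{proof}

Two kinds of acyclic phases will be needed.

\begin{lm}\label{acyc}
1. If $g=t$ and $e=1$, the phase $y/t$ is acyclic.

2. If $g=ty$, every phase $a=(\ga y)^{-1}+a'$ with $a'\in k[z,\ga^{\pm1}]$ is
acyclic.
\end{lm}

\begin{proof}
Apply Lemma \ref{osc} at an arbitrary closed point of $Y$ with $\ga=0$. In the
first case define $\pi'$ by $y\mapsto y+tw$; then $\pi'^*a=a+w$. In the second
case define $\pi'$ by
\[
y\mapsto y(1+\ga yw),\qquad t\mapsto t(1+\ga yw)^{-1};
\]
then $\pi'^*a\equiv a-w\pmod{\ga\CO(T)}$. The other coordinates are unchanged.
In both cases $(\pi',w)$ fixes $\ga$ and is the identity modulo $\ga$, so it
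is unipotent on the cotangent spaces.
\end{proof}

\begin{rk}
Take $g=t$, $e=1$, $a=y/t$. Then $f_M$ is the polynomial written down in the
introduction. By \eqref{key}, $\CL(y/t)\simeq f_M^*\CL(s^{-M})$ \'etale
locally along $t=0$. So the stalks of $\Psi_{f_M}(\CL(y/t))$ along this line
are characters of slope $M$. The polynomial $f_M$ is smooth where $t\ne0$, and
therefore $\Psi_{f_M}(\La)=\La$ on its whole zero set in $\BA^2$.
\end{rk}

\section{Artin--Schreier twists on a surface}\label{surf}

Here we show that the phase $(\ga y)^{-1}$ detects wild ramification, provided
that $e$ is large. In this section and in the next one $\La$ is finite.

\begin{pr}\label{detect}
Let $A$ be the henselization of $k[t,y]$ at the origin, and let $g=ty$. Let
$\CM$ be a lisse sheaf on $\Spec A[1/t]$ whose restriction to the arc $y=0$ is
wildly ramified. Then, for all sufficiently large $e$ prime to $p$,
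\[
\chi_\ga\bigl(\CM\otimes\CL((\ga y)^{-1}),0\bigr)\le-\Sw(\CM|_{y=0})<0.
\]
\end{pr}

\begin{proof}
The base change $\ga^e=g$ does not change the Milnor fibre. So formula
\eqref{node} applies to the twisted sheaf, and the breaks of $\CM$ do not
depend on $e$.

Let $n$ be the rank of $\CM$, and consider the breaks of $\CM$ along $t=0$.
Let $n_0$ be the number of those with first coordinate $0$; their second
coordinates are non-negative. Let $\Sigma$ be the sum of the second
coordinates of the other breaks. By \eqref{node} and (a),
\[
\chi_g(\CM,0)\ge\Sigma+\Sw(\CM|_{y=0}).
\]
On the other hand, $\chi_g(\CM,0)\le0$. Indeed, the Milnor fibre is connected
and has cohomology only in degrees $0$ and $1$. The trivial constituents of
$\CM$ on it have Euler characteristic $0$, and the other irreducible
constituents have no cohomology in degree $0$. Hence
\[
\Sigma\le-\Sw(\CM|_{y=0}).
\]

Take $e$ so large that $1/e$ is smaller than every positive first coordinate
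of a break of $\CM$ along $t=0$. Put $a=(\ga y)^{-1}=t/(\ga g)$. By (b), the
break of $\CL(a)$ is $(1/e,1)$ along $t=0$ and $(1+1/e,-1)$ along $y=0$. By
(a) and (c),
\[
\sw_{t=0}(\CM\otimes\CL(a))=n_0+\Sigma,\qquad
\sw_{y=0}(\CM\otimes\CL(a))=-n.
\]
The sum of these two numbers is at most $\Sigma$.
\end{proof}

\section{Reduction to surfaces}\label{red}

The remaining coordinates are removed one by one. The idea is to add to the
phase a term which oscillates outside a very thin neighbourhood of $z=0$.
Inside this neighbourhood the sheaf does not depend on $z$, by
Lemma \ref{jet}.

\begin{pr}\label{loc}
Let $Z$ be an affine scheme, flat and of finite type over $k[\ga]$, and let
$x\in Z$ be a closed point with $\ga(x)=0$. Let $V$ be an affine \'etale
neighbourhood of $(x,0)$ in $Z\times\BA^1_z$, and $\CG$ a lisse sheaf on
$V[1/\ga]$. Let $b\ge2$ be prime to $p$. Then, for all sufficiently large $c$,
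\[
\chi_\ga\bigl(\CG\otimes\CL((z/\ga^c)^b),(x,0)\bigr)
=(1-b)\,\chi_\ga(\CG|_{z=0},x).
\]
\end{pr}

\begin{proof}
After passing to smaller \'etale neighbourhoods, we may assume that the
subscheme $z=0$ of $V$ maps isomorphically onto $Z$. Denote by $\rho:V\to Z$
the projection. Let $c$ be as in Lemma \ref{jet} for the ring $\CO(V)$, the
element $\ga$ and the sheaf $\CG$. Put $\CG'=\CG\otimes\CL((z/\ga^c)^b)$.

Let $\tilde V\to V$ be the blowing up of the ideal $(z,\ga^c)$. It is an
isomorphism over $V[1/\ga]$, and its fibre over $(x,0)$ is $\BP^1$. By proper
base change it suffices to compute the Euler characteristic of the nearby
cycles of $\CG'$ on this fibre. The scheme $\tilde V$ has two charts,
\[
V_1=\Spec\CO(V)[u]/(\ga^cu-z),\qquad V_2=\Spec\CO(V)[v]/(zv-\ga^c),
\]
both flat over $k[\ga]$.

The chart $V_1$ is \'etale over $Z\times\BA^1_u$. Consider its henselization
along the line $\BA^1_u\subset\BP^1$. It maps to $V$ in two ways: directly,
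and through $\rho$ and the inclusion $Z\subset V$. These maps agree on the
line, and their composites with $V\to Z\times\BA^1$ agree modulo $\ga^c$.
Hence they agree modulo $\ga^c$. By Lemma \ref{jet},
\[
\CG'\simeq\rho^*(\CG|_Z)\otimes\CL(u^b)
\]
on the locus $\ga\ne0$ in an \'etale neighbourhood of the line. Since
$V_1\to Z$ is smooth, the restriction of the nearby cycles of $\CG'$ to the
line is $\Psi_\ga(\CG|_Z)_x\otimes\CL(u^b)$. Its Euler characteristic with
compact support is $(1-b)\,\chi_\ga(\CG|_Z,x)$.

It remains to show that the nearby cycles vanish at the point $v=0$ of
$\BP^1$. We apply Lemma \ref{osc} to $V_2$. The substitution
\[
z\mapsto z(1+v^bw),\qquad v\mapsto v(1+v^bw)^{-1}
\]
defines a morphism from $T$ to $\Spec\CO(Z)[z,v]/(zv-\ga^c)$ over $Z$. The
chart $V_2$ is \'etale over this scheme, so the morphism lifts to
$\pi':T\to V_2$ with $\pi'=\pi$ on $E$. The map $(\pi',w)$ is the identity on
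the cotangent spaces at the points of $E$. Since $zv^b=\ga^cv^{b-1}$, the
composites of $\pi$ and $\pi'$ with $V_2\to V$ agree modulo $\ga^c$. Hence
$\pi'^*\CG\simeq\pi^*\CG$ by Lemma \ref{jet}. Finally, $(z/\ga^c)^b=v^{-b}$,
and
\[
\pi'^*(v^{-b})\equiv v^{-b}+bw\pmod{v^b\CO(T)}.
\]
Therefore $\pi'^*\CG'\simeq\pi^*\CG'\otimes\CL(bw)$, as required.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection*{Tame sheaves}

Let $\CM$ be tame of rank $n$, and let $f$ be a local function vanishing on
$D$. Both $j_!\CM$ and $\La$ are lisse where $f\ne0$. So
$\Psi_f^{(r)}(j_!\CM)[d-1]$ and $\Psi_f^{(r)}(\La)[d-1]$ are perverse for
every $r$.

By Abhyankar's lemma, Proposition \ref{same} applies at every closed point $x$
with $f(x)=0$. (If $\La=\Ql$, we apply it to a reduction of $\CM$. This does
not change the alternating sums, because $P$ is a pro-$p$-group.) Taking the
ramification subgroups for $Q$, we see that the Euler characteristic of
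$\Psi_f^{(r)}(j_!\CM)_x$ is $n$ times that of $\Psi_f^{(r)}(\La)_x$. A
non-zero perverse sheaf has a non-zero Euler characteristic at a general point
of each component of its support. Hence $\Psi_f^{(r)}(j_!\CM)$ vanishes if and
only if $\Psi_f^{(r)}(\La)$ does. This proves the first part.

\subsection*{Wild sheaves}

Let $\CM$ be wildly ramified at a generic point of $D$. Shrinking $X$ around
this point, we may assume that $X$ is affine, with \'etale coordinates
$t,y,z_1,\dots,z_{d-2}$, and that $D$ is irreducible and given by $t=0$. Put
$\bar\CM=\CM$ if $\La$ is finite, and let $\bar\CM$ be a reduction of $\CM$
otherwise. This sheaf is still wildly ramified.

The fibres of $(y,z):X\to\BA^{d-1}$ are curves transversal to $D$. Consider
the strict henselization of the geometric generic fibre at a point of $D$. It
is a radicial extension of the strict henselization of $X$ at the generic
point of $D$. Therefore $\bar\CM$ is wildly ramified on this fibre. The Swan
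conductor on the fibres is a constructible function on $D$ \cite{La}. So there
is a closed point $x\in D$ at which the restriction of $\bar\CM$ to the fibre
is wildly ramified. After a translation of the coordinates, $x$ maps to the
origin.

Put $g=ty$. Choose $e$ as in Proposition \ref{detect} for the restriction of
$\bar\CM$ to the surface $z=0$, and put $b=1+pe$. Consider the phases
\[
a_i=(\ga y)^{-1}+(z_1/\ga^{c_1})^b+\dots+(z_i/\ga^{c_i})^b,
\qquad 0\le i\le d-2,
\]
where all $c_i\equiv1\pmod e$. Let $\chi_i$ be the number
$\chi_\ga(\bar\CM\otimes\CL(a_i),x)$ computed on the subscheme
$z_{i+1}=\dots=z_{d-2}=0$ of $X\times_{\BA^d}Y$. By the choice of $e$ we have
$\chi_0<0$. By Proposition \ref{loc}, we can choose $c_1,c_2,\dots$
successively so that $\chi_i=(1-b)\chi_{i-1}$. Then for $a=a_{d-2}$ we obtain
\[
\chi_\ga(\CM\otimes\CL(a),x)=(1-b)^{d-2}\chi_0\ne0.
\]

By Lemma \ref{acyc} the phase $a$ is acyclic. The functions $f_M$ associated
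with it vanish on $D$. By Proposition \ref{twist} they are cohomologically
unramified, and $M/e\in\Sl_{f_M}(j_!\CM)$ for all large admissible $M$. This
completes the proof of Theorem \ref{main}.\qed

\section{Arbitrary constructible complexes}\label{all}

We now answer Question \ref{q1}. A complex is called lisse if all its
cohomology sheaves are lisse.

\begin{thm}\label{T2}
Let $\CF\in D^b_c(X,\La)$.

1. If $\CF$ is lisse outside a finite set, then
$\Sl_f(\CF)\subset\Sl_f(\La)$ for every local function $f$.

2. Otherwise the union of the sets $\Sl_f(\CF)$ over the cohomologically
unramified local functions $f$ is unbounded.
\end{thm}

\begin{proof}
The functors $\Psi_f^{(r)}[-1]$ are exact for the perverse $t$-structures.
Hence $\Sl_f(\CF)$ is the union of the sets $\Sl_f(\CG)$, where $\CG$ runs
over the simple constituents of the perverse cohomology of $\CF$. Moreover,
$\CF$ is lisse on an open subset if and only if all these $\CG$ are. So we may
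assume that $\CF$ is a simple perverse sheaf. It is then the intermediate
extension of $\CM[\dim Z]$, where $Z\subset X$ is closed and irreducible, and
$\CM$ is a lisse sheaf of rank $n>0$ on a smooth dense open subset of $Z$.

If $Z$ is a point, then $\Sl_f(\CF)$ is empty. Suppose that $Z=X$ and that
$\CM$ is unramified in codimension one. Then $\CF$ is lisse by the purity of
the branch locus, and $\Sl_f(\CF)=\Sl_f(\La)$. Three cases remain. In each of
them $\CF$ fails to be lisse at infinitely many points, and we have to prove
unboundedness.

Let first $Z=X$, and let $\CM$ be wildly ramified along some prime divisor.
Then Theorem \ref{main} applies in a neighbourhood of the generic point of
this divisor.

In the two other cases we take $g=t$, $e=1$ and $a=y/t$. By Lemma \ref{acyc}
and Proposition \ref{twist}, it suffices to find a closed point $x$ and
\'etale coordinates centred at $x$ such that
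$\chi_t(\CF\otimes\CL(y/t),x)\ne0$.

Let $0<\dim Z<d$, and let $x$ be a general point of $Z$. Choose the
coordinates so that $y$ vanishes on $Z$ and $t$ is smooth on $Z$. Then the
Euler characteristic in question is $\pm n$.

Finally, let $Z=X$, and let $\CM$ be ramified, but tamely, along a prime
divisor~$D$. Let $x$ be a general point of $D$, and choose the coordinates so
that $D$ is given by $y=0$. Near $x$ we have $\CF=j_*\CM[d]$, and the
restriction of $j_*\CM$ to $D$ is lisse of some rank $n_0<n$. Since $t$ is
smooth on $D$,
\[
\chi_t(j_*\CM\otimes\CL(y/t),x)=n_0+\chi_t(j_!\CM\otimes\CL(y/t),x).
\]
To compute the last term we may assume that $\La$ is finite. By Abhyankar's
lemma, $\CM$ is \'etale locally a pullback from the $y$-line. By smooth base
change we may therefore assume $d=2$. Along $t=0$ the sheaf $\CM$ is
unramified, and $\CL(y/t)$ has the break $(1,-1)$. So \eqref{disc} shows that
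the last term is $-n$. The sum $n_0-n$ is non-zero.
\end{proof}

\begin{cor}
The answer to Question \ref{q1} is affirmative if and only if $\CF$ is lisse
outside a finite set.
\end{cor}

\end{document}
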